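\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[Bousfield localizations in dimension one]{Bousfield localizations of triangulated categories of dimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18G80, 55P60; Secondary: 03E55, 16E35, 20K40}
\keywords{Bousfield localization, colocalizing subcategory, Vop\v{e}nka's principle, cotorsion pair}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Der}[1]{\mathbf{D}(#1)}
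\newcommand{\la}{\longrightarrow}
\newcommand{\dd}{\colon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We show that basic existence problems for Bousfield localizations of spectra, and of derived categories of countable or hereditary rings, can be solved far below the weak Vop\v{e}nka principle. If $V=L$ and $\Ord$ is subtle, one can localize away from any class of objects, and every Bousfield localization is generated by a single object. If GCH holds and every closed unbounded class contains a $2$-strong cardinal, then every colocalizing subcategory is reflective. It follows that the reflectivity of all colocalizing subcategories of spectra does not imply the weak Vop\v{e}nka principle, which answers a question of Casacuberta and Guti\'errez. Either hypothesis also gives a positive answer to Salce's problem on cotorsion pairs.
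\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A large triangulated category, such as the derived category $\Der R$ of a ring or the stable homotopy category of spectra, is commonly studied through its Bousfield localizations. The smashing ones can sometimes be listed. Neeman~\cite{Nee92} did this for commutative noetherian rings. Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{BS17} did it for valuation domains, after reducing the problem for all rings of weak global dimension at most one to module theory.

For general Bousfield localizations even the existence is a problem. The acyclic objects of a localization form a localizing subcategory, and the local objects form a colocalizing one. Do all such subcategories arise in this way, and are they generated by single objects? These questions go back to Hovey, Palmieri and Strickland~\cite{HPS97} and to Neeman~\cite[\S7]{Nee11}.

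The known general answers use very large cardinals. Casacuberta, Guti\'errez and Rosick\'y~\cite{CGR14} proved from Vop\v{e}nka's principle that all localizing subcategories are singly generated and all colocalizing subcategories are reflective; see also~\cite{CSS05,BCMR15}. Casacuberta and Guti\'errez~\cite{CG24} obtained the second conclusion from the weak Vop\v{e}nka principle, which by Wilson~\cite{Wil22} says that $\Ord$ is Woodin. They showed that this principle is \emph{equivalent} to the existence of non-exact localizations of spectra with respect to all classes of maps, and also to the reflectivity of all subcategories closed under products and fibres. They left open whether it follows from the reflectivity of all colocalizing subcategories of spectra~\cite[\S3.1]{CG24}.

We show that it does not. The reason, as in~\cite{BS17}, is a bound on a homological dimension. We call a triangulated category of \emph{dimension at most one} if every object has a two-term resolution by coproducts of compact objects (Definition~\ref{def:dim}). This covers spectra, and $\Der R$ for every countable or hereditary ring $R$. Our results for such categories are the following; the set theoretic terms are explained in Appendix~\ref{sec:sets}.

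\begin{enumerate}
\item Suppose that $V=L$ and $\Ord$ is subtle. Theorem~\ref{thm:classes} shows that for every class of objects $\D$, both ${}^\perp\D$ and $\D^\perp$ come from Bousfield localizations generated by one object. Thus exact localizations with respect to arbitrary classes can exist in a universe without measurable cardinals.

\item Suppose that GCH holds and every closed unbounded class contains a $2$-strong cardinal. Theorem~\ref{thm:reflective} shows that every colocalizing subcategory is reflective. More generally, every subcategory closed under products, fibres and extensions is the coaisle of a $t$-structure.

\item In Corollary~\ref{cor:not-wvp} we obtain, from GCH and a single $2$-strong cardinal, a model where all colocalizing subcategories of spectra are reflective and the weak Vop\v{e}nka principle fails.

\item Salce~\cite{Sal79} asked whether every cotorsion pair of abelian groups is complete. A negative answer is consistent by Eklof and Shelah~\cite{ES03}, and Cox~\cite{Cox22} proved a positive answer consistent relative to Vop\v{e}nka's principle. By Theorem~\ref{thm:salce}, either of the hypotheses in (1) and (2) gives a positive answer over every hereditary ring. In particular, a subtle cardinal suffices for the consistency.
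\end{enumerate}

In dimension one, orthogonality of two objects means that a system of linear equations is uniquely solvable for every right-hand side. Solvability passes to subsystems. Our main observation is that this allows one to replace the strong embeddings provided by Vop\v{e}nka's principle with the trivial inclusion $d\subseteq j(d)$, where $j$ has critical point $\kappa$ and $d\subseteq V_\kappa$. Large systems are cut into pieces of this size by the diamond method of Shelah~\cite{Sh74} and of Eklof and Trlifaj~\cite{ET00}.

We prove upper bounds only, and do not determine the exact consistency strength of the conclusions. We make no claim about categories of larger dimension, or about localizing subcategories which are not of the form ${}^\perp\D$.

% ------------------------------------------------------------------------------
\section{Localization of triangulated categories}
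\label{sec:loc}

We work in G\"odel--Bernays set theory with global choice. Throughout, $\T$ is the homotopy category of a compactly generated stable $\infty$-category. Diagrams and their limits are taken in that $\infty$-category. Subcategories are full and closed under isomorphisms.

\subsection{Reflective subcategories}

For a class $\D$ of objects we put
\begin{align*}
{}^\perp\D&=\{X\mid \T(X,\Sigma^nD)=0 \text{ for all } D\in\D,\ n\in\bbZ\},\\
\D^\perp&=\{Y\mid \T(\Sigma^nD,Y)=0 \text{ for all } D\in\D,\ n\in\bbZ\}.
\end{align*}
The smallest triangulated subcategory which contains $X$ and is closed under coproducts is denoted by $\Loc(X)$.

\begin{prop}[{\cite[Proposition 5.2.1 and Theorem 7.2.1]{Kr10}}] \label{prop:bousfield}
For each $X\in\T$ there is a Bousfield localization functor with kernel $\Loc(X)$ and essential image $X^\perp$. In particular $\Loc(X)={}^\perp(X^\perp)$.
\end{prop}

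\begin{defn}
A subcategory $\C\subseteq\T$ is \emph{semicolocalizing} if it is closed under products, fibres and extensions. It is \emph{colocalizing} if in addition $\Sigma\C\subseteq\C$. It is \emph{reflective} if the inclusion has a left adjoint.
\end{defn}

A semicolocalizing subcategory is closed under all small limits, since these are built from products and pullbacks~\cite[\S4.4.2]{Lur09}. Hence it is closed under retracts. It is reflective precisely when it is the coaisle of a $t$-structure. A colocalizing subcategory $\C$ is reflective precisely when it is the essential image of a Bousfield localization functor, and then $\C=({}^\perp\C)^\perp$. See~\cite[\S1]{CGR14} for these facts.

The next lemma is a form of Freyd's initial object theorem; compare~\cite[\S2]{CGR14}.

\begin{lem} \label{lem:weak}
Let $\C$ be semicolocalizing. Suppose that $r\dd P\to R$ is a morphism with $R\in\C$ through which every morphism from $P$ to an object of $\C$ factors. Then $P$ has a reflection in $\C$.
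\end{lem}

\begin{proof}
Consider the map $R\to\prod_u R$ whose components are all the endomorphisms $u$ of $R$ with $ur=0$, and let $W\to R$ be its fibre. Then $W\in\C$ and $r$ lifts to $W$. Factoring the lift through $r$, we get an endomorphism $e\dd R\to W\to R$ such that $er=r$, and $ue=0$ whenever $ur=0$. The choice $u=1-e$ shows that $e$ is idempotent. After replacing $R$ by the image of $e$, we may assume that $ur=0$ implies $u=0$.

Now let $f\dd R\to Y$ satisfy $Y\in\C$ and $fr=0$. Then $r$ lifts to the fibre $F\in\C$ of $f$. As before we get $g\dd R\to F\to R$ with $gr=r$. Hence $g=1$ and $f=fg=0$.
\end{proof}

\subsection{Categories of dimension at most one}

Let $\G$ be a set of compact objects, closed under $\Sigma$ and $\Sigma^{-1}$ and viewed as a small preadditive category. A \emph{module} is an additive functor $\G^{\mathrm{op}}\to\mathrm{Ab}$. Each $X\in\T$ gives the module $hX=\T(-,X)|_\G$.

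\begin{defn} \label{def:dim}
We say that $\T$ has \emph{dimension at most one} if $\G$ can be chosen so that each $X\in\T$ fits into a triangle
\[ F_1\la F_0\la X\la\Sigma F_1, \]
where $F_0,F_1$ are coproducts of objects of $\G$ and $hF_1\to hF_0$ is injective.
\end{defn}

\begin{expl}
(1) Suppose that the category of compact objects is equivalent to a countable category. Then $\T$ has dimension at most one, with $\G$ representing all compact objects~\cite{Nee97,CS98}. (Summands of coproducts can be avoided by Eilenberg's trick.) This applies to spectra, to $G$-spectra for a finite group $G$, and to $\Der R$ for any countable ring $R$.

(2) If $R$ is right hereditary, then $\Der R$ has dimension at most one, with $\G=\{\Sigma^nR\mid n\in\bbZ\}$.
\end{expl}

In the situation of Definition~\ref{def:dim}, each module $hX$ has projective dimension at most one. Applying $\T(-,Y)$ to the triangle gives the natural exact sequence
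\begin{equation} \label{eqn:uct}
0\la\Ext^1(hX,h\Sigma^{-1}Y)\la\T(X,Y)\la\Hom(hX,hY)\la0.
\end{equation}

An inverse system indexed by ordinals is \emph{continuous} if its term at each limit ordinal is the limit of the preceding terms.

\begin{lem} \label{lem:milnor}
Let $(X_\alpha)$ be a continuous inverse system such that all the maps $hX_{\alpha+1}\to hX_\alpha$ are surjective. Then $(hX_\alpha)$ is continuous.
\end{lem}

\begin{proof}
Mapping out of $G\in\G$, we reduce to a system of spectra whose successor maps are surjective on all homotopy groups. We show by induction on the limit ordinal $\lambda$ that $\pi_0X_\lambda\to\varprojlim_{\alpha<\lambda}\pi_0X_\alpha$ is bijective.

A compatible family of classes can be represented by a compatible family of points. Indeed, we lift at successor steps, and at a limit $\beta<\lambda$ the resulting point has the right class by the inductive hypothesis. Similarly, a point with trivial class in each $X_\alpha$ admits compatible nullhomotopies. The obstruction at a successor step lies in $\pi_0$ of the fibre of $X_{\alpha+1}\to X_\alpha$, and this group embeds into $\pi_0X_{\alpha+1}$.
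\end{proof}

% ------------------------------------------------------------------------------
\section{Systems of linear equations}
\label{sec:systems}

In this section and the next one, $\G$ is any small preadditive category. The cardinality of a module $N$ is that of the disjoint union of the groups $N(G)$.

\begin{defn}
A \emph{system} is a set $d$ of variables and equations with distinct names. A \emph{variable} is a name $x$ together with an object $G_x\in\G$. An \emph{equation} is a name $i$ together with an object $G_i\in\G$ and finitely many coefficients $a_{ix}\dd G_i\to G_x$, where the $x$ are variables of $d$. For a module $N$ we have the map
\[ d^*\dd\prod_xN(G_x)\la\prod_iN(G_i),\qquad (t_x)\longmapsto\Big(\sum_xN(a_{ix})(t_x)\Big)_i. \]
Its kernel and cokernel are denoted by $H^0(d,N)$ and $H^1(d,N)$.

The system is \emph{$N$-solvable} if $H^1(d,N)=0$, and \emph{orthogonal} to $N$ if also $H^0(d,N)=0$. We use the same terms for a class $\Y$ of modules if they apply to each $N\in\Y$.
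\end{defn}

\begin{rem} \label{rem:dictionary}
A system is a matrix of a map between free modules. If this map is injective with cokernel $M$, we say that $d$ \emph{presents} $M$. In that case
\[ H^0(d,N)=\Hom(M,N)\qquad\text{and}\qquad H^1(d,N)=\Ext^1(M,N). \]
Let $\mu$ be an infinite cardinal not less than the number of morphisms of $\G$. By Eilenberg's trick, every module of projective dimension at most one and cardinality at most $\mu$ is presented by a system of cardinality at most $\mu$.

If $\G$ consists of compact objects of $\T$, a system is also a matrix of a map $\coprod G_i\to\coprod G_x$ in $\T$. Its cone $\Cone(d)$ lies in ${}^\perp Y$ if and only if $d$ is orthogonal to $h\Sigma^nY$ for all $n\in\bbZ$.
\end{rem}

A \emph{subsystem} of $d$ is a subset $e$ which contains all the variables occurring in its equations. The \emph{quotient} $d/e$ is obtained from $d\setminus e$ by deleting the coefficients at variables from $e$. Its subsystems are the quotients $e'/e$ with $e\subseteq e'\subseteq d$. Omitting $N$ from the notation, the snake lemma gives an exact sequence
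\begin{equation} \label{eqn:snake}
0\to H^0(d/e)\to H^0(d)\to H^0(e)\to H^1(d/e)\to H^1(d)\to H^1(e)\to0.
\end{equation}
A \emph{filtration} of $d$ is a well-ordered chain $(e_\xi)$ of subsystems which starts with $\varnothing$, is continuous at limit ordinals, and has union $d$. Its \emph{factors} are the systems $e_{\xi+1}/e_\xi$.

\begin{lem} \label{lem:basic}
Let $N$ be a module and $e\subseteq d$ a subsystem.
\begin{enumerate}
\item If $d$ is $N$-solvable, then so is $e$. In this case $d/e$ is $N$-solvable if and only if $H^0(d,N)\to H^0(e,N)$ is surjective.
\item If two of $e$, $d$, $d/e$ are orthogonal to $N$, then so is the third.
\item If $d$ has a filtration whose factors are $N$-solvable, or orthogonal to $N$, then $d$ has the same property.
\end{enumerate}
\end{lem}

\begin{proof}
The first two parts follow from~\eqref{eqn:snake}. For the third, solve the equations one factor at a time. In the orthogonal case there is exactly one choice at each step.
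\end{proof}

% ------------------------------------------------------------------------------
\section{Filtrations of solvable systems}
\label{sec:filt}

We need two converses to Lemma~\ref{lem:basic}(3). Both rest on Shelah's diamond argument~\cite{Sh74}, which takes the following form for systems.

\begin{lem} \label{lem:diamond}
Let $\lambda$ be a regular uncountable cardinal and $N$ a module of cardinality at most $\lambda$. Let $d$ be an $N$-solvable system which is the union of a continuous chain $(e_\nu)_{\nu<\lambda}$ of subsystems of cardinality less than $\lambda$. Put
\[ E_N=\{\nu<\lambda\mid e_{\nu'}/e_\nu\text{ is not $N$-solvable for some }\nu'>\nu\}. \]
Then $\diamondsuit(S)$ fails for every stationary $S\subseteq E_N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(1), there is a closed unbounded $C\subseteq\lambda$ with the following property: if $\nu\in C\cap E_N$ and $\nu^*$ is the next element of $C$, then $e_{\nu^*}/e_\nu$ is not $N$-solvable. For such $\nu$, choose $b_\nu$ outside the image of $(e_{\nu^*}/e_\nu)^*$.

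Suppose that $\diamondsuit(S)$ holds. Then there are $t_\nu\in\prod_{x\in e_\nu}N(G_x)$, $\nu\in S$, such that each $t\in\prod_{x\in d}N(G_x)$ restricts to $t_\nu$ for stationarily many $\nu$. Extend each $t_\nu$ by zero. Define $b$ to be $b_\nu+d^*(t_\nu)$ on the equations in $e_{\nu^*}\setminus e_\nu$ for $\nu\in S\cap C$, and zero on all other equations.

Let $d^*(t)=b$, and pick $\nu\in S\cap C$ such that $t$ restricts to $t_\nu$. Then $(e_{\nu^*}/e_\nu)^*$ maps the restriction of $t$ to $b_\nu$, a contradiction.
\end{proof}

\subsection{Filtrations under diamond}

The following is the analogue for systems of a theorem of Eklof and Trlifaj~\cite{ET00}. The singular case is Shelah's compactness argument~\cite{Sh75} in the form given by Hodges~\cite{Hod81}.

\begin{prop} \label{prop:filt-diamond}
Assume $(\diamondsuit)$. Let $\mu$ be an infinite cardinal and $\Y$ a set of at most $\mu$ modules, each of cardinality at most $\mu$. Then every $\Y$-solvable system $d$ has a filtration with $\Y$-solvable factors of cardinality at most $\mu$.
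\end{prop}

\begin{proof}
Call such a filtration \emph{fine}. We use induction on $\lambda=|d|$ and may assume that $\lambda>\mu$.

If $\lambda$ is regular, choose a chain as in Lemma~\ref{lem:diamond}. All the sets $E_N$, $N\in\Y$, are non-stationary, and so is their union. Passing to a closed unbounded set, we get a filtration with $\Y$-solvable factors of cardinality less than $\lambda$. The inductive hypothesis refines it to a fine one.

Let $\lambda$ be singular. We make two observations.

First, let $(e_\xi)$ be a fine filtration of some system $e$. Call a subsystem $c\subseteq e$ \emph{closed} if it is a union of some of the sets $e_{\xi+1}\setminus e_\xi$. Then $(e_\xi\cup c)/c$ is a fine filtration of $e/c$. Unions of closed subsystems are closed, and a subset of cardinality at most $\nu$, where $\nu\ge\mu$, lies in a closed subsystem of cardinality at most $\nu$.

Second, let $\mu\le\nu<\lambda$. Call a subsystem $e\subseteq d$ of cardinality $\nu$ \emph{good} if $e'/e$ is $\Y$-solvable for all subsystems $e'\supseteq e$ of cardinality $\nu$. Every subset of $d$ of cardinality at most $\nu$ lies in a good subsystem of cardinality $\nu$. Otherwise we could build a continuous chain of length $\nu^+$ in which no successive quotient is $\Y$-solvable. One of the sets $E_N$ for this chain would be stationary, contrary to Lemma~\ref{lem:diamond}.

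Now let $\tau$ be the cofinality of $\lambda$. Fix a continuous increasing sequence of cardinals $(\lambda_i)_{i<\tau}$ with supremum $\lambda$ and $\lambda_0\ge\mu+\tau$. By recursion on $n<\omega$ we choose, for all $i<\tau$, good subsystems
\[ c_i^n=\{z^n_{i,\alpha}\mid\alpha<\lambda_i\} \]
of cardinality $\lambda_i$, together with fine filtrations of them. We require that $\bigcup_ic_i^0=d$ and that:
\begin{enumerate}
\item[(a)] $c_i^{n+1}$ contains $z^n_{k,\alpha}$ for all $k<\tau$ and $\alpha<\min(\lambda_i,\lambda_k)$;
\item[(b)] $c_i^{n+1}$ contains a closed subsystem of $c_{i+1}^n$ which includes $c_i^n\cap c_{i+1}^n$;
\item[(c)] the filtration of $c_i^{n+1}$ continues that of $c_i^n$.
\end{enumerate}
The two observations allow us to meet (a) and (b). We can meet (c) since $c_i^{n+1}/c_i^n$ is $\Y$-solvable of cardinality less than $\lambda$.

Put $c_i=\bigcup_nc_i^n$. By (a), the $c_i$ form a continuous increasing chain with union $d$. By (c), each $c_i$ carries a fine filtration, and by (b), $c_i$ is closed in $c_{i+1}$. So $c_0$ and all the quotients $c_{i+1}/c_i$ have fine filtrations, and hence so does $d$.
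\end{proof}

\subsection{Filtrations at the successor of a measurable cardinal}

Here one instance of GCH is enough.

\begin{prop} \label{prop:filt-meas}
Let $\kappa$ be a measurable cardinal with $2^\kappa=\kappa^+$, and let $\G\in V_\kappa$ and $\Y\subseteq V_\kappa$. Then every $\Y$-solvable system $d$ of cardinality at most $\kappa^+$ has a filtration with $\Y$-solvable factors of cardinality at most $\kappa$.
\end{prop}

\begin{proof}
Write $d$ as the union of a continuous chain $(e_\nu)_{\nu<\kappa^+}$ of subsystems of cardinality at most $\kappa$. As $|\Y|\le\kappa$, it suffices to show that $E_N$ is non-stationary for each $N\in\Y$. The elements of $E_N$ of cofinality less than $\kappa$ form a non-stationary set, by Lemma~\ref{lem:diamond} and Proposition~\ref{prop:facts}(2). It remains to treat cofinality $\kappa$.

Consider the assignments $u\in\prod_{x\in A}N(G_x)$, where $A$ is a set of fewer than $\kappa$ variables. Suppose that there is $\nu$ with $A\subseteq e_\nu$ such that $u$ does not extend to an element of $H^0(e_\nu,N)$. Then we let $g(u)$ be the least such $\nu$. Since $\kappa^{<\kappa}=\kappa$, there is a closed unbounded set $D\subseteq\kappa^+$ such that $g(u)<\nu$ whenever $\nu\in D$, $g(u)$ is defined, and $A\subseteq e_{\nu_0}$ for some $\nu_0<\nu$.

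Let $\nu\in D$ have cofinality $\kappa$, let $\nu'>\nu$, and let $t\in H^0(e_\nu,N)$. Write the set of variables of $e_\nu$ as an increasing union of sets $A_\gamma$, $\gamma<\kappa$, of cardinality less than $\kappa$. By the choice of $D$, no $g(t|_{A_\gamma})$ is defined. So there are $t_\gamma\in H^0(e_{\nu'},N)$ which agree with $t$ on $A_\gamma$.

As $|N|<\kappa$, the $t_\gamma$ have a pointwise limit along a non-principal $\kappa$-complete ultrafilter on $\kappa$. This limit extends $t$. It lies in $H^0(e_{\nu'},N)$ because each equation involves finitely many variables. By Lemma~\ref{lem:basic}(1), $e_{\nu'}/e_\nu$ is $N$-solvable, so $\nu\notin E_N$.
\end{proof}

% ------------------------------------------------------------------------------
\section{Localization with respect to arbitrary classes}
\label{sec:classes}

We use subtlety only through the following consequence.

\begin{lem} \label{lem:subtle}
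Assume that $\Ord$ is subtle. Let $C$ be a closed unbounded class, and for each $\kappa\in C$ let sets $d_\kappa\subseteq V_\kappa$ and $N_\kappa$ be given. Then there are $\kappa<\lambda$ in $C$ such that $d_\kappa\subseteq d_\lambda$ and $N_\kappa\in V_\lambda$.
\end{lem}

\begin{proof}
Fix a bijection $F\dd\Ord\to V$. Consider those $\lambda\in C$ for which $F[\lambda]=V_\lambda$ and $N_\kappa\in V_\lambda$ for all $\kappa\in C\cap\lambda$. They form a closed unbounded class. Apply subtlety to this class and to the sets $F^{-1}[d_\kappa]\subseteq\kappa$.
\end{proof}

For a class $\Y$ of modules we write $\Y_\kappa=\Y\cap V_\kappa$.

\begin{prop} \label{prop:stabilize}
Assume $(\diamondsuit)$ and that $\Ord$ is subtle. Let $\Y$ be a class of modules over a small preadditive category $\G$.
\begin{enumerate}
\item There is a cardinal $\kappa$ such that every $\Y_\kappa$-solvable system has a filtration with $\Y$-solvable factors of cardinality at most $\kappa$.
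\item There is a cardinal $\kappa$ such that every system orthogonal to $\Y_\kappa$ has a filtration whose factors are orthogonal to $\Y$ and have cardinality at most $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the closed unbounded class of uncountable cardinals $\kappa$ with $\G\in V_\kappa$ and $|V_\kappa|=\kappa$. For $\kappa\in C$, Proposition~\ref{prop:filt-diamond} applies to $\Y_\kappa$ with $\mu=\kappa$. Moreover, every system of cardinality at most $\kappa$ becomes a subset of $V_\kappa$ after renaming.

(1) Suppose that no $\kappa\in C$ works. By Proposition~\ref{prop:filt-diamond}, for each $\kappa\in C$ there are a $\Y_\kappa$-solvable system $d_\kappa\subseteq V_\kappa$ and a module $N_\kappa\in\Y$ such that $d_\kappa$ is not $N_\kappa$-solvable. Take $\kappa<\lambda$ as in Lemma~\ref{lem:subtle}. Then $d_\lambda$ is $N_\kappa$-solvable and $d_\kappa$ is a subsystem of it. This contradicts Lemma~\ref{lem:basic}(1).

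(2) Let $\kappa\in C$ and let $d$ be orthogonal to $\Y_\kappa$. Choose a filtration $(e_\xi)$ as in Proposition~\ref{prop:filt-diamond}. Each $d/e_\xi$ is $\Y_\kappa$-solvable by Lemma~\ref{lem:basic}(3), so~\eqref{eqn:snake} shows that $e_\xi$ is orthogonal to $\Y_\kappa$. Hence all the factors are orthogonal to $\Y_\kappa$.

Let $\kappa_0$ be as in (1), and suppose that no $\kappa\ge\kappa_0$ in $C$ works for (2). By the previous paragraph, for each such $\kappa$ there is a system $d_\kappa\subseteq V_\kappa$ which is orthogonal to $\Y_\kappa$ but not to some $N_\kappa\in\Y$. Take $\kappa<\lambda$ as in Lemma~\ref{lem:subtle}.

Both $d_\kappa$ and $d_\lambda$ are orthogonal to $\Y_{\kappa_0}$, and hence so is $d_\lambda/d_\kappa$. By (1) and Lemma~\ref{lem:basic}(3), this quotient is $N_\kappa$-solvable. Since $d_\lambda$ is orthogonal to $N_\kappa$, the sequence~\eqref{eqn:snake} shows that $d_\kappa$ is orthogonal to $N_\kappa$ too. This is a contradiction.
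\end{proof}

We can now prove the first main result. Its hypotheses hold if $V=L$ and $\Ord$ is subtle, which is consistent relative to a subtle cardinal (Proposition~\ref{prop:facts}(1)).

\begin{thm} \label{thm:classes}
Assume $(\diamondsuit)$ and that $\Ord$ is subtle. Let $\T$ have dimension at most one and let $\D$ be any class of objects.
\begin{enumerate}
\item There are an object $X$ and a product $Y$ of shifts of objects of $\D$ such that ${}^\perp\D=\Loc(X)={}^\perp Y$.
\item There is an object $X'$ with $\D^\perp=(X')^\perp$. In particular, $\D^\perp$ is the essential image of a Bousfield localization functor.
\item The kernel of every Bousfield localization functor on $\T$ is generated by a single object.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Y$ be the class of modules isomorphic to some $h\Sigma^nD$ with $D\in\D$ and $n\in\bbZ$. Take $\kappa$ as in Proposition~\ref{prop:stabilize}(2). Let $Y$ be a product of shifts of objects of $\D$, with one factor realizing each module in $\Y_\kappa$. Let $X$ be the coproduct of the objects $\Cone(q)$, where $q$ runs over representatives of the systems of cardinality at most $\kappa$ which are orthogonal to $\Y$. Then
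\[ \Loc(X)\subseteq{}^\perp\D\subseteq{}^\perp Y. \]

Let $W\in{}^\perp Y$. By Definition~\ref{def:dim} we have $W\cong\Cone(d)$ for some system $d$, and $d$ is orthogonal to $\Y_\kappa$. So $d$ has a filtration whose factors are, up to renaming, among the systems $q$. If $Z\in X^\perp$, then each $q$ is orthogonal to all the modules $h\Sigma^nZ$, and so is $d$ by Lemma~\ref{lem:basic}(3). Therefore $W\in{}^\perp(X^\perp)=\Loc(X)$.

(2) By (1) we have ${}^\perp(\D^\perp)=\Loc(X')$ for some $X'$. Hence $\D^\perp=({}^\perp(\D^\perp))^\perp=(X')^\perp$, and Proposition~\ref{prop:bousfield} applies.

(3) Apply (1) to the class of local objects.
\end{proof}

\begin{rem}
Exactness is essential. The weak Vop\v{e}nka principle fails in $L$, so by~\cite{CG24} there is a class of maps of spectra in $L$ for which no localization in the non-exact sense exists.
\end{rem}

% ------------------------------------------------------------------------------
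\section{Reflectivity of colocalizing subcategories}
\label{sec:coloc}

A colocalizing subcategory is not given to us in the form $\D^\perp$, so a reflection has to be built from its own objects. The natural attempt is a transfinite tower, dual to the small object argument. The difficulty is to show that the tower stops.

\subsection{Towers of modules}

\begin{defn} \label{def:tower}
Let $\Y$ be a class of modules over a small preadditive category. A \emph{$\Y$-tower} is a continuous inverse system $(M_\alpha)$ of modules of projective dimension at most one such that
\[ \Ext^1(M_\alpha,N)\la\Ext^1(M_{\alpha+1},N) \]
is zero for all $\alpha$ and all $N\in\Y\cap V_\alpha$.

We denote by (Tow) the statement that, for all $\G$ and $\Y$, every $\Y$-tower indexed by $\Ord$ has a term $M_\alpha$ with $\Ext^1(M_\alpha,N)=0$ for all $N\in\Y$.
\end{defn}

The next proposition is the core of the paper. The use of an elementary embedding to split an inverse system is familiar from~\cite{Wil22}. The new point is that the embedding need not be strong enough to capture any module outside $V_{\kappa+2}$.

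\begin{prop} \label{prop:tower}
Let $\kappa$ be a $2$-strong cardinal with $2^\kappa=\kappa^+$. Let $\G\in V_\kappa$ and $\Y\subseteq V_\kappa$, and let $(M_\alpha)_{\alpha<\kappa}$ be a $\Y$-tower with all $M_\alpha\in V_\kappa$. Then there is $\alpha<\kappa$ such that $\Ext^1(M_\alpha,N)=0$ for all $N\in\Y$.
\end{prop}

\begin{proof}
Let $j\dd V\to V'$ have critical point $\kappa$, with $V_{\kappa+2}\subseteq V'$. A set of hereditary cardinality at most $\kappa^+=2^\kappa$ is coded by a subset of $V_{\kappa+1}$, so it belongs to $V'$.

Let $(M'_\alpha)_{\alpha<j(\kappa)}$ be the image of the tower under $j$. In $V'$ it is a $j(\Y)$-tower. We have $M'_\alpha=M_\alpha$ for $\alpha<\kappa$, and $j(\Y)\cap V_\kappa=\Y$. Put $M=\varprojlim_{\alpha<\kappa}M_\alpha$. This module has hereditary cardinality at most $\kappa^+$, and it is the same whether computed in $V$ or in $V'$. By continuity we may identify it with $M'_\kappa$. In particular $M$ has projective dimension at most one in $V'$, hence also in $V$.

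\emph{Step 1: $\Ext^1(M,N)=0$ for all $N\in\Y$.} Let $\pi\dd M'_{\kappa+1}\to M$ be the transition map. If $x=(x_\alpha)_{\alpha<\kappa}$ is an element of $M$, then $j(x)$ is a compatible family of length $j(\kappa)$, and we put
\[ s(x)=j(x)_{\kappa+1}. \]
Since $j$ fixes $\G$ pointwise, $s\dd M\to M'_{\kappa+1}$ is a homomorphism in $V$. Since $j(x)_\alpha=x_\alpha$ for $\alpha<\kappa$, we have $\pi s=1_M$.

An extension $\xi$ of $M$ by $N$ has cardinality at most $\kappa^+$, so we may assume that it lies in $V'$. As $N\in j(\Y)\cap V_\kappa$, the pullback $\pi^*\xi$ splits in $V'$, and hence in $V$. Thus $\xi=s^*\pi^*\xi$ splits.

\emph{Step 2: in $V'$ we have $\Ext^1(M,N)=0$ for all $N\in j(\Y)$.} Choose a system $d$ of cardinality at most $\kappa^+$ which presents $M$. It is $\Y$-solvable by Step~1. By Proposition~\ref{prop:filt-meas}, it has a filtration with $\Y$-solvable factors of cardinality at most $\kappa$. Using ordinals below $\kappa^+$ as names, we may assume that the presentation and the filtration lie in $V'$.

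Each factor is isomorphic, in $V'$, to a system $q\subseteq V_\kappa$. Since $q$ is $\Y$-solvable in $V$, the system $j(q)$ is $j(\Y)$-solvable in $V'$. Since $j$ fixes the elements of $q$, the system $q$ is a subsystem of $j(q)$. We now apply Lemma~\ref{lem:basic} inside $V'$. By part (1), $q$ is $j(\Y)$-solvable there, and by part (3) so is $d$.

\emph{Step 3.} We have shown that, in $V'$, some term $M'_\alpha$ with $\alpha<j(\kappa)$ satisfies $\Ext^1(M'_\alpha,N)=0$ for all $N\in j(\Y)$. The proposition follows by elementarity.
\end{proof}

\begin{cor} \label{cor:tow}
\begin{enumerate}
\item If $\kappa$ is $2$-strong and $2^\kappa=\kappa^+$, then \textup{(Tow)} holds in the model $(V_\kappa,V_{\kappa+1})$.
\item If every closed unbounded class contains such a $\kappa$, then \textup{(Tow)} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) restates Proposition~\ref{prop:tower}, since all notions involved are absolute between $V_\kappa$ and $V$ for inaccessible $\kappa$.

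For (2), suppose that $(M_\alpha)$ is a $\Y$-tower and that for each $\alpha$ there is $N_\alpha\in\Y$ with $\Ext^1(M_\alpha,N_\alpha)\ne0$. Consider the $\kappa$ such that $V_\kappa$ contains $\G$ and all $M_\alpha$ and $N_\alpha$ with $\alpha<\kappa$. They form a closed unbounded class. For a suitable $\kappa$ in this class we contradict Proposition~\ref{prop:tower}, applied to $\Y\cap V_\kappa$.
\end{proof}

\subsection{From towers to reflections}

We arrive at the second main result.

\begin{thm} \label{thm:reflective}
Assume that every closed unbounded class contains a $2$-strong cardinal $\kappa$ with $2^\kappa=\kappa^+$, or merely that \textup{(Tow)} holds. If $\T$ has dimension at most one, then every semicolocalizing subcategory $\C\subseteq\T$ is reflective. In particular, every colocalizing subcategory is the essential image of a Bousfield localization functor.
\end{thm}

\begin{proof}
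Fix $P\in\T$. Let $K\subseteq hP$ be the intersection of the kernels of the maps $hf$, over all $f\dd P\to Y$ with $Y\in\C$. A set of such maps suffices to cut out $K$. Taking their product, we find $P\to R_0$ with $R_0\in\C$ which induces a map with kernel exactly $K$. Let $X_0\to P$ be its fibre. Then $hX_0\to hP$ has image $K$, and so
\begin{equation} \label{eqn:ghost}
h(X_0\to P\xrightarrow{\,f\,}Y)=0\qquad\text{for all $f$ with $Y\in\C$.}
\end{equation}

Let $\Y$ be the class of modules isomorphic to $h\Sigma^{-1}Y$ for some $Y\in\C$. For each $N\in\Y$, choose such an object $Y_N$. We extend $X_0$ to a continuous inverse system $(X_\alpha)_{\alpha\in\Ord}$. Given $X_\alpha$, consider all maps $\varphi\dd X_\alpha\to Y_N$ with $N\in\Y\cap V_\alpha$ and $h\varphi=0$. They assemble into a map $X_\alpha\to Y^\alpha$ to a product $Y^\alpha\in\C$, and we let $X_{\alpha+1}$ be its fibre.

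Since $h$ preserves products, $h(X_\alpha\to Y^\alpha)=0$, so $hX_{\alpha+1}\to hX_\alpha$ is surjective. By Lemma~\ref{lem:milnor}, the system $(hX_\alpha)$ is continuous. By~\eqref{eqn:uct}, the maps $\varphi$ account for all elements of $\Ext^1(hX_\alpha,N)$ with $N\in\Y\cap V_\alpha$, and these elements vanish on $hX_{\alpha+1}$. Thus $(hX_\alpha)$ is a $\Y$-tower.

Let $R_\alpha$ be the cofibre of $X_\alpha\to P$. There are triangles
\[ Y^\alpha\la R_{\alpha+1}\la R_\alpha\la\Sigma Y^\alpha, \]
and $R_\lambda$ is the limit of the preceding terms when $\lambda$ is a limit ordinal. Hence $R_\alpha\in\C$ for all $\alpha$.

By (Tow), there is $\alpha$ such that $\Ext^1(hX_\alpha,h\Sigma^{-1}Y)=0$ for all $Y\in\C$. Given $f\dd P\to Y$ with $Y\in\C$, it follows from~\eqref{eqn:ghost} and~\eqref{eqn:uct} that the composite $X_\alpha\to P\to Y$ vanishes. So $f$ factors through $P\to R_\alpha$, and Lemma~\ref{lem:weak} provides a reflection of $P$.
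\end{proof}

The question from~\cite[\S3.1]{CG24} now has a negative answer.

\begin{cor} \label{cor:not-wvp}
Assume GCH and let $\kappa$ be the least $2$-strong cardinal. In the model $(V_\kappa,V_{\kappa+1})$, every colocalizing subcategory of the stable homotopy category is reflective, but the weak Vop\v{e}nka principle fails.
\end{cor}

\begin{proof}
The first claim follows from Corollary~\ref{cor:tow}(1) and from Theorem~\ref{thm:reflective}, applied inside the model. The model has no $2$-strong cardinal, so the second claim follows from Proposition~\ref{prop:facts}(3).
\end{proof}

\begin{rem}
A strong cardinal yields an inner model with GCH and a $2$-strong cardinal~\cite{Mit79}. So the weak Vop\v{e}nka principle proves that the reflectivity of all colocalizing subcategories of spectra is consistent. Thus the latter statement also has strictly smaller consistency strength.

Closure under extensions was used to show that $R_{\alpha+1}\in\C$. By~\cite{CG24}, the statement for subcategories closed only under products and fibres is equivalent to the weak Vop\v{e}nka principle. So this closure property accounts for the drop in strength.
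\end{rem}

% ------------------------------------------------------------------------------
\section{Salce's problem}
\label{sec:salce}

We finish with an application to modules over a ring $R$. A \emph{cotorsion pair} is a pair $(\A,\B)$ of classes of right modules, each of which is the $\Ext^1$-orthogonal of the other. It is \emph{generated by a set} if $\B$ is the right $\Ext^1$-orthogonal of a set of modules. It is \emph{complete} if every module $M$ admits an exact sequence
\[ 0\la B\la A\la M\la0 \]
with $A\in\A$ and $B\in\B$. By~\cite{Sal79}, the dual sequences then exist as well.

\begin{thm} \label{thm:salce}
Let $(\A,\B)$ be a cotorsion pair over a right hereditary ring $R$, for instance over $\bbZ$.
\begin{enumerate}
\item If $(\diamondsuit)$ holds and $\Ord$ is subtle, then $(\A,\B)$ is generated by a set and is complete.
\item If \textup{(Tow)} holds, then $(\A,\B)$ is complete.
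\end{enumerate}
\end{thm}

\begin{proof}
We view $R$ as a preadditive category with one object.

(1) Take $\kappa$ as in Proposition~\ref{prop:stabilize}(1) for $\Y=\B$. Since $\B$ contains an injective cogenerator, every $\B$-solvable system defines an injective map of free modules. So it presents a module, which lies in $\A$. Let $\clS\subseteq\A$ be a set of representatives of the modules presented by $\B$-solvable systems of cardinality at most $\kappa$.

Suppose that $\Ext^1(S,N)=0$ for all $S\in\clS$. Each $A\in\A$ is presented by a $\B$-solvable system, and this system has a filtration whose factors present modules from $\clS$. By Lemma~\ref{lem:basic}(3) we get $\Ext^1(A,N)=0$. Hence $N\in\B$, and $\clS$ generates the pair. A cotorsion pair generated by a set is complete by~\cite{ET01}.

(2) Put $M_0=M$. Let $M_{\alpha+1}$ be the extension of $M_\alpha$ by a product of modules from $\B$ whose components are all the classes in $\Ext^1(M_\alpha,N)$ with $N\in\B\cap V_\alpha$. Take inverse limits at limit ordinals. This is a $\B$-tower, so $M_\alpha\in\A$ for some $\alpha$.

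The map $M_\alpha\to M$ is surjective. Its kernel is the limit of a continuous inverse system of surjections which starts with $0$ and whose successive kernels lie in $\B$. Such a limit belongs to $\B$ by the dual of Eklof's lemma~\cite[Proposition 18]{ET01}.
\end{proof}

% ------------------------------------------------------------------------------
\appendix
\section{The set theoretic hypotheses}
\label{sec:sets}

We collect here the definitions and the facts from set theory which are used above. A general reference is~\cite{Kan03}.

Let $S$ be a stationary subset of a regular uncountable cardinal $\lambda$. The principle $\diamondsuit(S)$ asserts that there are sets $A_\nu\subseteq\nu$, $\nu\in S$, such that each $A\subseteq\lambda$ satisfies $A\cap\nu=A_\nu$ for stationarily many $\nu\in S$. We write $(\diamondsuit)$ for the statement that $\diamondsuit(S)$ holds for all such $\lambda$ and $S$.

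One says that \emph{$\Ord$ is subtle} if, for every closed unbounded class $C$ and every sequence of sets $A_\alpha\subseteq\alpha$, $\alpha\in\Ord$, there are $\alpha<\beta$ in $C$ with $A_\alpha=A_\beta\cap\alpha$. A cardinal $\delta$ is \emph{subtle} if it is inaccessible and $(V_\delta,V_{\delta+1})$ satisfies this statement.

A cardinal $\kappa$ is \emph{$2$-strong} if it is the critical point of an elementary embedding $j\dd V\to V'$ into a transitive class with $V_{\kappa+2}\subseteq V'$. Such a cardinal is measurable, and the property is witnessed by an extender which lies in $V_\delta$ for any inaccessible $\delta>\kappa$. Strong cardinals are $2$-strong.

\begin{prop} \label{prop:facts}
\begin{enumerate}
\item $V=L$ implies $(\diamondsuit)$~\cite{Jen72}. A subtle cardinal $\delta$ remains subtle in $L$, so the model $(V_\delta,V_{\delta+1})$ formed in $L$ satisfies both $(\diamondsuit)$ and the statement that $\Ord$ is subtle.
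\item If $\kappa$ is regular and $2^\kappa=\kappa^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq\kappa^+$ which consists of ordinals of cofinality less than $\kappa$~\cite{Sh10}.
\item The weak Vop\v{e}nka principle holds if and only if $\Ord$ is Woodin~\cite{Wil22}. In particular, it implies that there is a strong cardinal.
\end{enumerate}
\end{prop}

\end{document}
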